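\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\C{\mathbf{C}}
\def\bC{\overline{\mathbf{C}}}
\def\tC{\widetilde{\mathbf{C}}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Ai{\operatorname{Ai}}
\def\Bi{\operatorname{Bi}}
\def\dist{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Sharp diameter bounds for conformal metrics of curvature one in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\Delta u+e^{2u}=0$ in the plane. We show that, apart from two
elementary families, the metric $e^u|dz|$ has diameter at least $5\pi/3$.
This bound is sharp, and the essentially unique extremal is given by Airy
functions. The diameter is at least $2\pi$ unless the Schwarzian of the
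developing map is a polynomial of degree at most one, and we find all its
possible values for each degree. These results follow from an exact formula
for the diameter. We also show that a solution with one non-empty convex
superlevel set is radial or one-dimensional.

\smallskip
2020 MSC 30D30, 30F45, 35J61.

\smallskip
Keywords: Liouville equation, spherical metric, diameter, Schwarzian
derivative, Airy function.
\end{abstract}

\section{Introduction}

Every solution of Liouville's equation
\begin{equation}\label{pde}
\Delta u+e^{2u}=0
\end{equation}
in the plane has a developing map. This is a locally univalent meromorphic
function $f$, unique up to a rotation of the Riemann sphere $\bC$, with
\begin{equation}\label{dev}
e^{u}=\frac{2|f'|}{1+|f|^2}.
\end{equation}
Thus $f$ is a local isometry from the plane with the metric $\sigma=e^u|dz|$
to the unit sphere. We denote by $d$ the distance defined by $\sigma$, and by
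$D(f)\leq\infty$ the diameter of $(\C,d)$.

Gui and Li \cite{GL} proved that $D(f)\geq\pi$, found that
$D(e^z+t)=\pi+2\arctan t$ for $t\geq0$, and gave an example with
$D(f)\geq2\pi$. Eremenko, Gui, Li and Xu \cite{EGLX} showed that $u$ is
bounded above precisely when $f$ is linear-fractional or
\begin{equation}\label{exp}
f(z)=L(e^{az+b}),\qquad a\neq0,
\end{equation}
with $L$ linear-fractional. For all other $f$, Bergweiler, Eremenko and
Langley \cite[Thm.~1.3]{BEL} obtained the estimate $D(f)\geq4\pi/3$, leaving
open whether it is sharp. They also constructed an example with
$D(f)=\infty$.

Our first theorem gives the best constant and all extremal solutions. Here
$\Ai$ and $\Bi$ are the standard Airy functions.

\begin{theorem}\label{thm1}
If $f$ is neither linear-fractional nor of the form \eqref{exp}, then
\[
D(f)\geq\frac{5\pi}{3}.
\]
Equality holds if and only if $u(z)=u_0(az+b)+\log|a|$ with $a,b\in\C$,
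$a\neq0$, where
\[
u_0=\log\frac{2\sqrt3}{\pi\left(3|\Ai|^2+|\Bi|^2\right)}.
\]
\end{theorem}

Let $2A$ be the Schwarzian derivative of $f$. It is an entire function. It
vanishes identically for linear-fractional $f$, where $D(f)=\pi$, and it is a
non-zero constant exactly for the functions \eqref{exp}. The next theorem
lists the diameters that occur for each degree of $A$.

\begin{theorem}\label{thm2}
We have $D(f)\geq2\pi$ unless $A$ is a polynomial of degree at most~$1$.
More precisely, the set of values of $D(f)$ in each class is as follows:
\[
\begin{array}{ll}
{[\pi,2\pi)} & \text{if $A$ is a non-zero constant},\\[3pt]
{[5\pi/3,2\pi]} & \text{if $A$ is a polynomial of degree $1$},\\[3pt]
{[2\pi,(k+4)\pi/2)} & \text{if $A$ is a polynomial of even degree $k\geq2$},\\[3pt]
{[2\pi,(k+3)\pi/2]} & \text{if $A$ is a polynomial of odd degree $k\geq3$},\\[3pt]
{[2\pi,\infty]} & \text{if $A$ is transcendental}.
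\end{array}
\]
\end{theorem}

The first line of this list is known from \cite{EGLX,GL}, and the value
$\infty$ in the last line comes from \cite{BEL}.

We deduce both theorems from a formula for the diameter. Let $\tC$ be the
completion of $(\C,d)$, and call the elements of $\Sigma=\tC\setminus\C$
\emph{ideal points}. For two-point subsets $P=\{p_1,p_2\}$ and
$Q=\{q_1,q_2\}$ of $\Sigma$, which may overlap or coincide, put
\begin{align*}
\mu(P,Q)&=\min\{d(p_1,q_1)+d(p_2,q_2),\ d(p_1,q_2)+d(p_2,q_1)\},\\
\Lambda(P,Q)&=\tfrac12\bigl(\mu(P,Q)-d(p_1,p_2)-d(q_1,q_2)\bigr).
\end{align*}

\begin{theorem}\label{thm3}
If $f$ is not linear-fractional, then $\Sigma$ has at least two points, and
\[
D(f)=2\pi+\sup_{P,Q}\Lambda(P,Q).
\]
\end{theorem}

No assumption on the singularities of $f^{-1}$ is needed here. The lower
estimate starts from the idea of \cite[Section~4]{BEL}, which is to cut the
plane along a curve joining two singularities and to use the density of the
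image of each side. We use two curves at once. The upper estimate comes from
averaging the lengths of two routes between given points, as was done in
\cite{GL} for $e^z+t$.

The other main result of \cite{BEL} classifies the solutions for which all
sets $\{u\geq c\}$ are convex. Another proof was given recently by Gui, Li,
Wang and Xu \cite{GLWX}. In the last section, which is independent of the
others, we show that one such set suffices.

\begin{theorem}\label{thm4}
If $\{z\colon u(z)\geq c\}$ is non-empty and convex for some $c\in\R$, then
$f$ is linear-fractional, or of the form \eqref{exp} with $L$ a rotation of
the sphere.
\end{theorem}

\section{The formula for the diameter. Proof of Theorem~\ref{thm3}}

Let $\rho$ be the spherical distance on $\bC$, and let $|\gamma|$ be the
$\sigma$-length of a curve $\gamma$. The function $f$ extends to $\tC$ with
$\rho(f(x),f(y))\leq d(x,y)$. A sequence in $\C$ which converges to an ideal
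point tends to $\infty$.

\subsection{The lower estimate}

A \emph{crosscut} with ends $p,q\in\Sigma$, $p\neq q$, is a simple arc of
finite length in $\tC$ from $p$ to $q$ whose other points lie in $\C$. Its
part in $\C$, together with $\infty$, is a Jordan curve. So it divides the
plane into two regions, which we call its \emph{sides}.

For each $\epsilon>0$ there is a crosscut from $p$ to $q$ of length less than
$d(p,q)+\epsilon$. Indeed, take a sequence $(z_j)_{j\in\Z}$ in $\C$ which
tends to $p$ and $q$ as $j\to\mp\infty$, with
$\sum d(z_j,z_{j+1})<d(p,q)+\epsilon$. Join consecutive terms by almost
shortest polygonal paths, and erase the loops.

The first lemma is a version of \cite[Lemma~4.1]{BEL} in which
$f(p)=f(q)$ is allowed.

\begin{lemma}\label{dense}
If $G$ is a side of a crosscut, then $f(G)$ is dense in $\bC$.
\end{lemma}

\begin{proof}
Otherwise, after a rotation of the sphere, $f$ is bounded in $G$. Let
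$\varphi$ map the unit disk conformally onto $G$. It extends to a
homeomorphism of the closures in $\bC$, and we may assume that
$\varphi(1)=\infty$. The function $g=f\circ\varphi$ is bounded, and its
boundary function has bounded variation because the crosscut has finite
length. The derivative of such a function belongs to the Hardy space $H^1$
\cite[Thms.~3.10, 3.11]{Duren}. In particular
$g'(re^{i\theta})\to g'(e^{i\theta})$ in $L^1$ as $r\to1$. Now
\[
d\bigl(\varphi(re^{-i\eta}),\varphi(re^{i\eta})\bigr)
\leq2\int_{-\eta}^{\eta}|g'(re^{i\theta})|\,d\theta,\qquad 0<\eta<\pi.
\]
Letting first $r\to1$ and then $\eta\to0$, we find that the ends of the
crosscut are at distance $0$. This is a contradiction.
\end{proof}

We call two crosscuts $\gamma,\gamma'$ \emph{compatible} if some side of
$\gamma$ is disjoint from some side of $\gamma'$. This holds whenever
$\gamma'$ misses a side $G$ of $\gamma$, since $G$ then lies in one side of
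$\gamma'$. In particular, disjoint crosscuts are compatible, and a crosscut is
compatible with itself.

\begin{lemma}\label{two}
If $\gamma$ and $\gamma'$ are compatible crosscuts with sets of ends $P$ and
$Q$, then
\[
D(f)\geq2\pi+\lambda,\qquad\text{where}\quad
\lambda=\tfrac12\bigl(\mu(P,Q)-|\gamma|-|\gamma'|\bigr).
\]
\end{lemma}

\begin{proof}
Parametrize $\gamma$ and $\gamma'$ by arc length, starting from $p_1$ and
$q_1$. Write $d_{ij}=d(p_i,q_j)$ and put
\begin{align*}
x_1&=\tfrac12|\gamma|+\tfrac14(d_{11}-d_{21}+d_{12}-d_{22}),&
x_2&=|\gamma|-x_1,\\
y_1&=\tfrac12|\gamma'|+\tfrac14(d_{11}-d_{12}+d_{21}-d_{22}),&
y_2&=|\gamma'|-y_1.
\end{align*}
These numbers are non-negative by the triangle inequality. They are chosen so
that
\[
d_{ij}-x_i-y_j=
\begin{cases}
\frac12(d_{11}+d_{22}-|\gamma|-|\gamma'|),&i=j,\\[2pt]
\frac12(d_{12}+d_{21}-|\gamma|-|\gamma'|),&i\neq j.
\end{cases}
\]
Thus $d_{ij}\geq\lambda+x_i+y_j$ for all $i,j$. For any parameters $s,t$
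there are $i,j$ with $d(\gamma(s),p_i)\leq x_i-|s-x_1|$ and
$d(\gamma'(t),q_j)\leq y_j-|t-y_1|$. Hence
\begin{equation}\label{mid}
d(\gamma(s),\gamma'(t))\geq\lambda+|s-x_1|+|t-y_1|.
\end{equation}

Let $G,G'$ be disjoint sides of $\gamma,\gamma'$, and let $\epsilon>0$. By
Lemma~\ref{dense} there are $z\in G$ and $z'\in G'$ such that $f(z)$ and
$f(z')$ are within $\epsilon$ of the antipodes of $f(\gamma(x_1))$ and
$f(\gamma'(y_1))$, respectively. As $f$ does not increase distances,
\begin{equation}\label{out}
d(z,\gamma(s))\geq\pi-\epsilon-|s-x_1|,\qquad
d(z',\gamma'(t))\geq\pi-\epsilon-|t-y_1|.
\end{equation}
A path from $z$ to $z'$ leaves $G$ at some point $\gamma(s)$. This point is
not in $G'$, so the rest of the path contains a point $\gamma'(t)$. Adding
the three inequalities in \eqref{mid} and \eqref{out}, we see that the path
has length at least $2\pi+\lambda-2\epsilon$.
\end{proof}

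Four distinct ideal points can be split into two pairs in three ways. For
each splitting $P,Q$ form the sum $d(p_1,p_2)+d(q_1,q_2)$, and denote the
three sums by $S_1\leq S_2\leq S_3$. The splitting with sum $S_1$ has
\begin{equation}\label{four}
\Lambda(P,Q)=\tfrac12(S_2-S_1)\geq0,
\end{equation}
while the other two have $\Lambda\leq0$.

\begin{proposition}\label{lower}
We have $D(f)\geq2\pi+\Lambda(P,Q)$ for all $P$ and $Q$.
\end{proposition}

\begin{proof}
Take crosscuts $\gamma,\gamma'$ with sets of ends $P,Q$ such that
$|\gamma|<d(p_1,p_2)+\epsilon$ and $|\gamma'|<d(q_1,q_2)+\epsilon$. We show
that $D(f)\geq2\pi+\Lambda(P,Q)-2\epsilon$. If $P=Q$, we may take
$\gamma'=\gamma$ and apply Lemma~\ref{two}. The lemma also applies if the
crosscuts do not meet in $\C$. So assume that $P\neq Q$ and that they do meet
in $\C$.

Suppose first that $P$ and $Q$ have a common point, say $p_2=q_2$. Follow
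$\gamma'$ from $q_1$ until it first meets $\gamma$, and then follow $\gamma$
to $p_2$. The resulting crosscut misses a side of $\gamma$. Its length is at
most $|\gamma'|+\epsilon$, since the length of a subarc of $\gamma$ exceeds
the distance between its endpoints by less than $\epsilon$. Lemma~\ref{two}
now gives the claim.

Suppose next that $P\cap Q=\emptyset$. By the remarks before the proposition
it is enough to treat the splitting of $P\cup Q$ with sum $S_1$. Since the
crosscuts have a common point, the triangle inequality gives
$S_3\leq|\gamma|+|\gamma'|<S_1+2\epsilon$. So $\Lambda(P,Q)<\epsilon$.

Let $z_1$ and $z_2$ be the first and the last point of $\gamma'$ on $\gamma$,
and label $P$ so that $p_1,z_1,z_2,p_2$ lie on $\gamma$ in this order. If
$z_1\neq z_2$, go from $p_i$ along $\gamma$ to $z_i$ and then along $\gamma'$
to $q_i$, for $i=1,2$. This gives two disjoint crosscuts. If $z_1=z_2$, then
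$\gamma\cup\gamma'$ consists of four arms from $z_1$. They divide the plane
into four regions, and the boundaries of two opposite regions are compatible
crosscuts. In both cases we have compatible crosscuts of total length less
than $S_1+2\epsilon$ whose ends form a splitting of $P\cup Q$. Every splitting
has $\mu\geq S_1$, so Lemma~\ref{two} gives
$D(f)\geq2\pi-\epsilon\geq2\pi+\Lambda(P,Q)-2\epsilon$.
\end{proof}

\subsection{The upper estimate}

\begin{lemma}\label{perimeter}
Suppose that $f$ is not linear-fractional. For every $z\in\C$ and
$\epsilon>0$ there are distinct $p,q\in\Sigma$ such that
\begin{equation}\label{per}
d(z,p)+d(z,q)+d(p,q)\leq2\pi+\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Rotate the sphere so that $f(z)=\infty$. In the coordinates
$w(r,\theta)=e^{i\theta}\tan(r/2)$, $0\leq r\leq\pi$, the spherical metric is
$dr^2+\sin^2r\,d\theta^2$. Let $\phi$ be the branch of $f^{-1}$ with
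$\phi(\infty)=z$. Let $h(\theta)\in[0,\pi)$ be the infimum of those $r>0$ for
which $\phi$ continues holomorphically along the meridian from $\infty$ to
$w(r,\theta)$. Then $h$ is upper semicontinuous. The function $\phi$ is
holomorphic in the star $\{w(r,\theta)\colon h(\theta)<r\leq\pi\}$ and
preserves lengths. Therefore
\[
p(\theta)=\lim_{r\downarrow h(\theta)}\phi(w(r,\theta))
\]
exists in $\tC$, and
\begin{equation}\label{ray}
d(z,p(\theta))\leq\pi-h(\theta).
\end{equation}
Put $\Theta=\{\theta\in\R/2\pi\Z\colon h(\theta)>0\}$. For $\theta\in\Theta$
the point $p(\theta)$ is ideal, since otherwise the local univalence of $f$
would allow us to continue $\phi$ further. These ideal points are distinct,
because their images under $f$ are.

Let $\alpha<\beta\leq\alpha+2\pi$, and suppose that $h\leq m<\pi$ on the open
interval $(\alpha,\beta)$. The map $\phi\circ w$ is Lipschitz from
$(m,\pi)\times(\alpha,\beta)$ to $(\C,d)$. So it extends continuously to a map
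$\Phi\colon[m,\pi]\times[\alpha,\beta]\to\tC$, with
\[
d(\Phi(r,\theta),\Phi(r',\theta))\leq|r-r'|,\qquad
d(\Phi(r,\theta),\Phi(r,\theta'))\leq|\theta-\theta'|\sin r.
\]
For $\theta=\alpha,\beta$ we have $\Phi(r,\theta)=\phi(w(r,\theta))$ when
$r>\max\{m,h(\theta)\}$, and hence
$d(p(\theta),\Phi(m,\theta))\leq|h(\theta)-m|$. It follows that
\begin{equation}\label{tips}
d(p(\alpha),p(\beta))\leq|h(\alpha)-m|+|h(\beta)-m|+|\beta-\alpha|\,m.
\end{equation}
We distinguish three cases.

\emph{Case 1: $\Theta$ is infinite.} Choose a closed interval $I$ of length
at most $1$ containing two points of $\Theta$. Let $\alpha$ be a maximum point
of $h$ on $I$, and let $m>0$ be the supremum of $h$ on
$I\setminus\{\alpha\}$. Choose $\beta\in I\cap\Theta$ with $\beta\neq\alpha$
and $h(\beta)>m-\epsilon$. By \eqref{tips}, which is symmetric in $\alpha$ and
$\beta$, we have $d(p(\alpha),p(\beta))\leq h(\alpha)+\epsilon$. Together with
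\eqref{ray} this gives \eqref{per}.

\emph{Case 2: $\Theta$ is finite and has at least two points.} Take
consecutive points $\alpha,\beta$ of $\Theta$ and $m=0$. Again \eqref{ray}
and \eqref{tips} give \eqref{per}.

\emph{Case 3: $\Theta$ has at most one point.} Observe that $f$ has no
continuous right inverse on a once punctured sphere. Such an inverse would be
holomorphic and injective, hence linear-fractional. So $\Theta$ is not empty,
say $\Theta=\{\alpha\}$.

Take $\beta=\alpha+2\pi$ and $m=0$, and consider the curves $\Phi(r,\alpha)$
and $\Phi(r,\beta)$, $0\leq r<h(\alpha)$. They have the same initial point and
the same projection under $f$. If both lay in $\C$, they would coincide by the
uniqueness of lifts. Then $\phi$ would extend continuously to
$\bC\setminus\{f(p(\alpha))\}$, which is impossible. So one of these curves
contains an ideal point $q$, at a parameter $r<h(\alpha)$. With $p=p(\alpha)$
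we have $f(p)\neq f(q)$, and the left side of \eqref{per} is at most
\[
(\pi-h(\alpha))+(\pi-r)+(h(\alpha)-r)\leq2\pi.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm3}]
Lemma~\ref{perimeter} shows that $\Sigma$ has at least two points. Given
$z,z'\in\C$ and $\epsilon>0$, let $P$ and $Q$ be pairs which the lemma
provides for $z$ and $z'$. Label them so that
$\mu(P,Q)=d(p_1,q_1)+d(p_2,q_2)$. Then
\[
2d(z,z')\leq\sum_{i=1}^2\bigl(d(z,p_i)+d(p_i,q_i)+d(q_i,z')\bigr)
\leq4\pi+2\epsilon+2\Lambda(P,Q).
\]
So $D(f)\leq2\pi+\sup\Lambda$. The opposite inequality is
Proposition~\ref{lower}.
\end{proof}

For pairs which are not disjoint, the definition of $\Lambda$ gives
\begin{equation}\label{overlap}
\begin{aligned}
\Lambda(\{p,q\},\{p,q\})&=-d(p,q),\\
\Lambda(\{p,s\},\{q,s\})&=-\tfrac12\bigl(d(p,s)+d(q,s)-d(p,q)\bigr)\leq0.
\end{aligned}
\end{equation}
So if $\Sigma$ has at least four points, then by \eqref{four}
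\begin{equation}\label{big}
D(f)=2\pi+\tfrac12\sup(S_2-S_1)\geq2\pi,
\end{equation}
where the supremum is over all four-point subsets of $\Sigma$.

\section{Finitely many ideal points. Proof of Theorem~\ref{thm1}}

We first recall two classical results. Let $X$ be a surface homeomorphic to
the plane and $g\colon X\to\bC$ a local homeomorphism. Suppose that $g$ is a
covering over the complement of a finite set $K$, and let $B_a$, $a\in K$, be
small disjoint disks centered at the points $a$. A component of $g^{-1}(B_a)$
which is a universal covering of $B_a\setminus\{a\}$ is a \emph{tract} over
$a$. We say that $g$ is \emph{of type $n$} if there are $n$ tracts in all, and
every other component of each $g^{-1}(B_a)$ is mapped homeomorphically onto
$B_a$.

\medskip
(I) If $g$ is of type $n$, $2\leq n<\infty$, then $X$ with the complex
structure induced by $g$ is conformally equivalent to $\C$, and $g$ becomes a
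meromorphic function whose Schwarzian is a non-zero polynomial of degree
$n-2$. Conversely, every such function is of type $n$. This is Nevanlinna's
theorem \cite{Nev}; see also \cite[Section~2]{EM}.

\medskip
(II) If $A\not\equiv0$ is a polynomial of degree $n-2$, then $n$ equally
spaced rays divide the plane into sectors $W_j$, $j\in\Z/n\Z$, which
correspond bijectively to the tracts $V_j$ of $f$. In each closed subsector of
$W_j$ we have $f(z)\to a_j$ as $z\to\infty$, and $z\in V_j$ for large $|z|$.
Moreover $a_j\neq a_{j+1}$. If $L$ is linear-fractional with $L(a_j)=0$ and
$L(a_{j+1})=\infty$, then
\begin{equation}\label{asym}
L(f(z))=\exp\bigl((c+o(1))z^{n/2}\bigr),\qquad c\neq0,
\end{equation}
uniformly in closed subsectors of the sector formed by $W_j$, $W_{j+1}$ and
the ray between them. See \cite{Nev,Sib}, or the summary in
\cite[Section~3]{EGLX}.

\begin{lemma}\label{finite}
Suppose that $f$ is not linear-fractional. Then $\Sigma$ is finite if and only
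if $A$ is a polynomial. In this case $\Sigma$ consists of $n=\deg A+2$ points
$s_j$, $j\in\Z/n\Z$, with $f(s_j)=a_j$ and
\begin{equation}\label{adjacent}
d(s_j,s_{j+1})=\rho(a_j,a_{j+1})\leq\pi.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $f$ is of type $n\leq\infty$. In a tract over $a$, the set where
$\rho(f,a)<r$ has diameter at most $2r$. As $r\to0$, these sets shrink to an
ideal point. Different tracts give different points, since a path from such a
set out of the tract projects to a path reaching $\partial B_a$. There are no
other ideal points. Indeed, let $(z_j)$ be a Cauchy sequence with
$f(z_j)\to b$. It lies eventually in one component of the preimage of a small
disk about $b$, and it converges in $\C$ unless this component is a tract
over $b$. So $\Sigma$ has $n$ points. By (I), this applies with $n=\deg A+2$
when $A$ is a polynomial.

Conversely, let $\Sigma$ be finite and put $K=f(\Sigma)$. Every rectifiable
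path in $\bC\setminus K$ can be lifted from any preimage of its initial point,
because a partial lift has a limit in $\tC$ and this limit is not in $\Sigma$.
So $f$ is a covering over $\bC\setminus K$. A component of
$f^{-1}(B_a\setminus\{a\})$ of finite degree is a punctured neighborhood of a
point of $\bC$. This point is not $\infty$, since $f$ is transcendental, so
the degree is $1$ by local univalence. Thus $f$ is of type $n$, where $n\geq2$
is the number of ideal points, and $A$ is a polynomial by (I).

It remains to prove \eqref{adjacent}, where $s_j$ is the ideal point of $V_j$.
The variable $Z=cz^{n/2}$ in \eqref{asym} ranges over a sector of opening
$2\pi$, in which $W_j$ and $W_{j+1}$ correspond to the left and right
half-planes, and $\zeta=\log L(f(z))\sim Z$. By Rouch\'e's theorem, the map
$Z\mapsto\zeta$ has an inverse branch with $Z\sim\zeta$ in a half-plane
$\operatorname{Im}\zeta>C$ or $\operatorname{Im}\zeta<-C$. Horizontal lines in
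this half-plane correspond to curves from $s_j$ to $s_{j+1}$. These curves are
mapped by $L\circ f$ bijectively onto rays from $0$ to $\infty$, and every ray
occurs. So one of them is mapped by $f$ bijectively onto a shortest arc from
$a_j$ to $a_{j+1}$. Hence $d(s_j,s_{j+1})\leq\rho(a_j,a_{j+1})$, and the
opposite inequality always holds.
\end{proof}

Lemma~\ref{finite} and \eqref{big} show that
\begin{equation}\label{2pi}
D(f)\geq2\pi\quad\text{unless $A$ is a polynomial of degree at most $1$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{2pi} we may assume that $\deg A=1$. There are three ideal points,
and any two are adjacent. By \eqref{adjacent}, their distances
$x_1\leq x_2\leq x_3$ are the spherical distances between $a_1,a_2,a_3$.
Theorem~\ref{thm3} and \eqref{overlap} give
\begin{equation}\label{airy}
D(f)=2\pi-\tfrac12(x_1+x_2-x_3)\geq2\pi-\tfrac12x_1.
\end{equation}
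For three points on the sphere we have $x_1+x_2+x_3\leq2\pi$. So
$x_1\leq2\pi/3$ and $D(f)\geq5\pi/3$, with equality exactly when
$x_1=x_2=x_3=2\pi/3$.

Consider
\[
f_0=\frac{\Bi-\sqrt3\Ai}{\Bi+\sqrt3\Ai}.
\]
The numerator and the denominator are solutions of $w''=zw$ with $w(0)=0$ and
$w'(0)=0$, respectively. Hence $f_0(\omega z)=\omega f_0(z)$ for
$\omega=e^{2\pi i/3}$. As $f_0(x)\to1$ for $x\to+\infty$, the asymptotic
values of $f_0$ are $1,\omega,\omega^2$, and so $D(f_0)=5\pi/3$. The identity
$\Ai\Bi'-\Ai'\Bi=1/\pi$ shows that $f_0$ is a developing map of $u_0$.

Every $f$ with $\deg A=1$ has the form $L(f_0(az+b))$ with $L$
linear-fractional. If $D(f)=5\pi/3$, then $L(1),L(\omega),L(\omega^2)$ are
equally spaced on a great circle. So $L$ agrees at three points with a
rotation, and therefore is a rotation. This gives
$u(z)=u_0(az+b)+\log|a|$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

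If $A$ is a non-zero constant, then $D(f)=2\pi-\rho(a_1,a_2)$ by
Theorem~\ref{thm3}, \eqref{overlap} and \eqref{adjacent}. If $\deg A=1$, then
\eqref{airy} holds, and $5\pi/3\leq D(f)\leq2\pi$. In both cases the $a_j$ can
be arbitrary distinct points. This gives the first line of the list. For the
second, take three points on the equator with distances $x,x,2\pi-2x$, where
$\pi/2\leq x\leq2\pi/3$; then $D(f)=3\pi-2x$.

In the remaining cases the lower bound is \eqref{2pi}. We have to prove the
upper bounds and to show that all the listed values occur.

\subsection{The upper bounds}

Let $\deg A=k\geq2$ and $n=k+2$. Four distinct ideal points divide the cycle
$\Z/n\Z$ into consecutive gaps of lengths $m_1,\dots,m_4\geq1$ with sum $n$.
Any two of these lengths have sum at most $k$. By \eqref{adjacent}, the
distance between the ends of the $i$-th gap is at most $m_i\pi$. So two of the
sums $S_1,S_2,S_3$ are bounded by $(m_1+m_3)\pi$ and $(m_2+m_4)\pi$. Hence
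$S_2\leq k\pi$. Since $S_1>0$ and $\Sigma$ is finite, \eqref{big} gives
$D(f)<(k+4)\pi/2$.

Let $k$ be odd, and split the four points into pairs $P,Q$. At least two of
the gaps join a point of $P$ to a point of $Q$, and one of these has length at
most $(k-1)/2$. So we can label the points so that
$d(p_1,q_1)\leq(k-1)\pi/2$. The triangle inequality
$d(p_2,q_2)\leq d(p_1,p_2)+d(p_1,q_1)+d(q_1,q_2)$ gives
$\Lambda(P,Q)\leq d(p_1,q_1)$. Hence $D(f)\leq(k+3)\pi/2$.

\subsection{Examples with polynomial Schwarzian}\label{trees}

Let $n=k+2\geq4$. Let $T$ be a metric tree with $n$ vertices and edges
$e_1,\dots,e_{n-1}$ which is either a path, with the edges in this order, or a
star. Assume that the edge lengths $l_j>0$ satisfy $l_j+l_{j+1}\leq\pi$. We
construct $f$ with $\deg A=k$ such that $\Sigma$ is isometric to the set of
vertices of $T$. The pieces used are Nevanlinna's logarithmic ends.

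Consider the segments
\[
I_1=e_1,\qquad I_j=e_{j-1}\cup e_j\quad(1<j<n),\qquad I_n=e_{n-1}.
\]
There is a map $\tau$ from $T$ to the equator which is an isometry on each
$I_j$. For a path, wind $T$ around the equator. For a star, send the edges
from the center alternately east and west.

Take the universal covering of the sphere punctured at the two ends of
$\tau(I_j)$. A lift of the open arc $\tau(I_j)$ cuts it into two halves. Let
$X_j$ be the closed half which, near this lift, lies over the northern
hemisphere if $j$ is odd, and over the southern hemisphere if $j$ is even.
Identify its boundary with the open segment $I_j$, and for $1<j<n$ delete the
middle vertex. Topologically, $X_1$ and $X_n$ are closed half-planes and the
other $X_j$ are closed strips. Glue $X_j$ to $X_{j+1}$ along the open edge
$e_j$, for $1\leq j<n$. We obtain a surface $X$ homeomorphic to the plane, and
the projections combine to a local homeomorphism $g\colon X\to\bC$.

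We check that $g$ is of type $n$, with $K$ the $\tau$-image of the set of
vertices. The preimage in $X_j$ of a small disk about any point consists of
pieces of the following kinds: full disks, half-disks centered at interior
points of $I_j$, and sectors of infinite angle at the ends of $I_j$.
Half-disks centered inside an edge are glued in pairs to full disks. The edges
at a vertex have consecutive indices, say $e_i,\dots,e_m$. At this vertex an
infinite sector of $X_i$, half-disks of $X_{i+1},\dots,X_m$, and an infinite
sector of $X_{m+1}$ are glued in succession to form one tract. So $g$ is of
type $n$, with one tract for each vertex.

By (I), we may identify $X$ with $\C$ so that $g$ becomes a meromorphic
function $f$ with $\deg A=k$. Its ideal points correspond to the vertices of
$T$. Let $d_T$ be the distance in $T$. The open edge $e_j$ is a curve of
length $l_j$ in $X$ between the corresponding ideal points, so $d\leq d_T$ on
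$\Sigma$.

For the opposite inequality, let $v_j$ be an end of $I_j$. Send $x\in X_j$ to
the point of $I_j$ whose distance from $v_j$ is the smaller of
$\rho(g(x),\tau(v_j))$ and the length of $I_j$. This map does not increase
lengths, and it is the identity on the boundary of $X_j$. So these maps
combine to a $1$-Lipschitz map $X\to T$ which fixes the edges pointwise. Hence
$d\geq d_T$ on $\Sigma$.

If $T$ is a star, then $S_1=S_2=S_3$ for any four vertices, and $D(f)=2\pi$ by
\eqref{big}. If $T$ is a path, then $(S_2-S_1)/2$ is the distance between the
middle two of the four vertices, and so
\[
D(f)=2\pi+l_2+\dots+l_k.
\]
Take $l_j=x$ for even $j$ and $l_j=y$ for odd $j$, where $x,y>0$ and
$x+y\leq\pi$. Then $l_2+\dots+l_k$ takes every value in $(0,k\pi/2)$ if $k$ is
even, and every value in $(0,(k-1)\pi/2]$ if $k$ is odd. This proves the third
and fourth lines of the list.

\subsection{Examples with transcendental Schwarzian}

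Let $F$ be a function whose Schwarzian is a polynomial $2B\not\equiv0$, and
let $d_F$ be its distance. The Schwarzian of $F\circ\exp$ is
$2e^{2z}B(e^z)-1/2$, which is transcendental. We claim that
\begin{equation}\label{comp}
D(F)\leq D(F\circ\exp)\leq
2\pi+\max_{p\neq q}\bigl(d_F(0,p)+d_F(0,q)-d_F(p,q)\bigr),
\end{equation}
where $p,q$ are ideal points for $F$.

The first inequality holds because $\exp$ is a local isometry between the two
metrics and has dense image. For the second, join $e^z$ and $e^{z'}$ to $0$ by
almost shortest polygonal paths which meet $0$ only at their ends. Their lifts
from $z$ and $z'$ end in horizontal rays going to the left. The vertical
segments between these rays have lengths tending to $0$. So
$D(F\circ\exp)\leq2\sup_\zeta d_F(0,\zeta)$. If $p,q$ are given by
Lemma~\ref{perimeter} for $F$ and $\zeta$, then
\[
2d_F(0,\zeta)\leq d_F(0,p)+d_F(0,q)+2\pi+\epsilon-d_F(p,q).
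\]
This proves \eqref{comp}.

For $F=\exp$ we have $d_F(0,p)=d_F(0,q)=\pi/2$ and $d_F(p,q)=\pi$. Thus
$D(\exp\circ\exp)=2\pi$, by \eqref{comp} and \eqref{2pi}.

Now let $2\pi<M<\infty$. By Section~\ref{trees} we can choose $F$ with
$D(F)>M$. Join $0$ to each ideal point by a curve of finite length, and rotate
the sphere so that $F$ is bounded on these curves. For $t,t'>0$ the ratio of
the line elements of $tF$ and $t'F$ lies between $t/t'$ and $t'/t$. So the
ideal points of $tF$ do not depend on $t$, and $D(tF\circ\exp)$ is a finite
continuous function of $t$. It exceeds $M$ at $t=1$. As $t\to0$, the chosen
curves have length $O(t)$, so $D(tF\circ\exp)\to2\pi$ by \eqref{comp} and
\eqref{2pi}. Hence the value $M$ is taken.

Finally, \cite[Section~4]{BEL} contains a locally univalent meromorphic
function with $D(f)=\infty$. Its Schwarzian is transcendental, since we have
shown that the diameter is finite otherwise. This completes the proof of
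Theorem~\ref{thm2}.\hfill$\Box$

\section{Proof of Theorem~\ref{thm4}}

In this section distances are Euclidean, and $C$ denotes constants which may
depend on $u$. Replacing $u$ by $u(az+b)+\log|a|$, we may assume that $c=0$
and that $0\in E=\{u\geq0\}$. The function $v=-u$ is subharmonic and
non-constant, so $E\neq\C$. Outside $E$ we have $v>0$ and $0<\Delta v<1$. The
main step is to bound $v$ from above by a power of $1+|z|$.

Let $H$ be an open half-plane disjoint from $E$. Let $z,z'\in H$ have modulus
at most $R$ and distance at least $\delta$ from $\partial H$, where
$0<\delta\leq1\leq R$. Take the disk in $H$ of radius $r=5R^2/\delta$ which
touches $\partial H$ at the point nearest to $z$. It contains $z$ and $z'$ at
distance at least $\delta/2$ from its boundary. The harmonic function $h$ in
this disk with boundary values $v$ satisfies $0<v\leq h\leq v+r^2/4$.
Harnack's inequality gives $h(z)\leq(4r/\delta)^2h(z')$, and so
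\begin{equation}\label{harnack}
v(z)\leq C(R/\delta)^8(1+v(z')).
\end{equation}

Choose finitely many half-planes $H_j$ disjoint from $E$, with inner unit
normals $\nu_j$, such that the inner normal of every half-plane disjoint from
$E$ makes an angle at most $\pi/3$ with some $\nu_j$. Let $z\notin E$ and put
$\delta(z)=\min\{1,\dist(z,E)\}$. By convexity, $z$ lies in a half-plane $H$
disjoint from $E$ with $\dist(z,\partial H)=\dist(z,E)$. For a suitable $j$
and a large constant $R_0$, the point $z'=(2|z|+R_0)\nu_j$ lies in
$H\cap H_j$, at distance at least $1$ from both boundaries. Apply
\eqref{harnack} to $z,z'$ in $H$, and then to $z',R_0\nu_j$ in $H_j$. We
obtain
\[
v(z)\leq C(1+|z|)^{16}\delta(z)^{-8},\qquad z\notin E.
\]
The level curves of $\dist(\cdot,E)$ bound convex sets, so each has length at
most $2\pi$ in any disk of radius $1$. By the coarea formula, the subharmonic
function $w=\max\{v,0\}$ therefore satisfies
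\[
J(z):=\iint_{|\zeta-z|<1}w^{1/16}\leq C(1+|z|),\qquad z\in\C.
\]

A pointwise bound follows by a standard argument; compare \cite{FS}. Suppose
that $w(z)>0$. Let $\zeta_0$ maximize $(1-|\zeta-z|)^{32}w(\zeta)$ for
$|\zeta-z|\leq1$, and put $t=1-|\zeta_0-z|$. Then $w\leq2^{32}w(\zeta_0)$ in
the disk $|\zeta-\zeta_0|<t/2$. The mean value inequality in this disk gives
$w(\zeta_0)\leq Ct^{-2}w(\zeta_0)^{15/16}J(z)$. Hence
\[
w(z)^{1/16}\leq t^2w(\zeta_0)^{1/16}\leq C(1+|z|).
\]

By Jensen's formula, the mean of $v-v(0)$ over the circle $|z|=r$ is twice the
Ahlfors--Shimizu characteristic of $f$. So $f$ has finite order, and $A$ is a
polynomial by the lemma on the logarithmic derivative. If $\deg A=k\geq1$,
then $u\to+\infty$ along $k+2$ curves with equally spaced asymptotic
directions \cite[Thm.~1.9 and its proof]{EGLX}. The convex set $E$ would then
be the whole plane, a contradiction.

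So $f$ is linear-fractional or of the form \eqref{exp}. In the second case, a
rotation of the sphere and an affine change of the variable reduce $f$ to
$e^z+t$ with $t\geq0$. Then
\[
e^{-u(x+iy)}=\tfrac12\bigl(e^x+(1+t^2)e^{-x}\bigr)+t\cos y.
\]
The set $E$ is non-empty, convex, $2\pi i$-periodic and different from $\C$.
So its boundary contains a vertical line, and $u$ is constant on this line.
This forces $t=0$.\hfill$\Box$

\end{document}
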